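\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\Z{\mathbf Z}
\newcommand\F{\mathbf F}
\newcommand\PP{\mathbf P}
\newcommand\lead{\operatorname{in}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On Dupin Hypersurfaces of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a gap theorem for the degree of a connected Dupin hypersurface in $\R^n$, proper or not. Let $g$ be its largest number of distinct principal curvatures. Either the hypersurface is algebraic of degree at most $\frac89 2^g$, or it is rationally parametrized by a product of $g$ spheres and its tangent spheres form a linear projection of a complete intersection of $g$ quadrics. As an application, a compact taut submanifold with total Betti number greater than $\frac89 2^g$ is diffeomorphic to a product of $g$ spheres. In particular, a taut $m$-manifold other than the torus has total Betti number at most $\frac89 2^m$.
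\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $\beta(M,\F)$ for the total Betti number of a compact manifold $M$ over a field $\F$. A compact, connected submanifold $M\subset\R^n$ is called \textit{taut} if each Morse function of the form
\[
L_c(p)=|p-c|^2,\qquad c\in\R^n,
\]
has exactly $\beta(M,\Z_2)$ critical points. Kuiper asked whether taut submanifolds are algebraic (see \cite{CCJ}). The question leads to a local one, because taut hypersurfaces, and small tubes over taut submanifolds, are Dupin (Miyaoka \cite{Mi}, Pinkall \cite{P2}).

Recall that a $C^\infty$ hypersurface $f:M^{n-1}\to\R^n$, $n\ge2$, is \textit{Dupin} if every principal curvature is constant on its curvature surfaces. It is \textit{proper Dupin} if, in addition, the number of distinct principal curvatures is constant. In general this number is locally constant on an open dense set $\mathcal G\subset M$, and we denote its maximum by $g$. On $\mathcal G$ the principal spaces form integrable distributions $E_i$. We call $f$ \textit{holonomic} if all the sums $E_i+E_j$ are integrable as well, that is, if there are principal coordinates near each point of $\mathcal G$.

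Cecil, Chi and Jensen \cite{CCJ}, following a sketch by Pinkall, proved that a connected proper Dupin hypersurface is analytic and lies in an irreducible algebraic hypersurface. They obtained the same conclusion in the non-proper case under a local finiteness hypothesis. Chi \cite{Chi} then answered Kuiper's question affirmatively. Recently Wiesendorf \cite{W} removed the finiteness hypothesis for all Dupin hypersurfaces. Using quantifier elimination, he also bounded their degrees, and the total Betti numbers of taut submanifolds, by unspecified functions of the dimension.

In this paper we determine what a Dupin hypersurface must look like when its degree is near the maximum. We work with the \textit{Lie degree} $\delta$, which is the degree of the variety $X$ of oriented tangent spheres. It is an upper bound for the degree of $f(M)$. A short count gives $\delta\le2^g$, and iterated tubes attain this value. Our main result is the following alternative, contained in Theorems~\ref{gap} and~\ref{model}.

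\begin{enumerate}
\item[(a)] If $f$ is not holonomic, then $\delta\le\frac89 2^g$.
\item[(b)] If $f$ is holonomic and $g\ge2$, then $f$ is rationally parametrized by a product of $g$ spheres, and $X$ is a linear projection of a complete intersection of $g$ quadrics. In this case $\delta=2^g$ exactly when the projection is birational and has no base points.
\end{enumerate}

\noindent Neither properness nor completeness is assumed, and the Dupin condition is used only on $\mathcal G$.

In Theorem~\ref{taut} we apply this to a compact taut submanifold $M$ of any codimension. If $g$ is the largest number of distinct eigenvalues of a shape operator, then either $\beta(M,\F)\le\frac89 2^g$, or $M$ is diffeomorphic to a product of $g$ spheres. Thus the torus is the only taut $m$-manifold with $\beta(M,\F)>\frac89 2^m$. For $m\le3$ this last statement can be read off from the classifications of Banchoff \cite{Ban} and Pinkall and Thorbergsson \cite{PT}. We do not know whether the constant $\frac89$ is optimal. Example~\ref{veronese} shows that it cannot be taken below $\frac34$.

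As in \cite{CCJ}, we study jets in coordinates adapted to one principal foliation at a time. Instead of composing parametrizations of the leaves, we count the leading terms of polynomials restricted to $X$. This way of estimating a degree comes from the theory of Newton--Okounkov bodies (see Lazarsfeld and Musta\c{t}\u{a} \cite{LM}). The use of Lie sphere geometry for Dupin hypersurfaces is due to Pinkall \cite{P1}. A different, recursive description of holonomic Dupin submanifolds was given by Dajczer, Florit and Tojeiro \cite{DFT}.

Section~\ref{sec:alg} contains two dimension counts for spaces of polynomials. Section~\ref{sec:jets} relates them to the jets of a Dupin hypersurface. Statements (a) and (b) are proved in Sections~\ref{sec:gap} and~\ref{sec:hol}, and Section~\ref{sec:taut} treats compact submanifolds.

\section{Algebraic Preliminaries}\label{sec:alg}

We shall use three standard facts.

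\begin{enumerate}
\item[(F1)] The quotient of a real polynomial ring in at least five variables by a nondegenerate quadratic form is a unique factorization domain (Nagata \cite{Na}).
\item[(F2)] A $C^\infty$ submanifold of $\R^n$ contained in a real analytic set of the same dimension is analytic (Malgrange \cite[Chapter VI, Proposition 3.11]{Ma}).
\item[(F3)] If a linear projection maps an irreducible complex projective variety $Z$ dominantly to $X$ with finite degree $e$, then $e\deg X\le\deg Z$. Equality holds if and only if the center of the projection misses $Z$. (Project from one point at a time and use \cite[Theorem 5.11]{Mu}.)
\end{enumerate}

Fix distinct real numbers $\lambda_1,\dots,\lambda_g$ and positive integers $m_1,\dots,m_g$ with sum $n-1$. Consider variables
\[
u=(u_1,\dots,u_g),\qquad u_i=(x_i,u_i')\in\R\times\R^{m_i-1}.
\]
A \textit{weight system} assigns a positive weight to each variable, so that no variable in $u_i'$ has smaller weight than $x_i$. The \textit{size} of a monomial in $u$ is the pair consisting of its weight and its total degree in the primed variables. Sizes are ordered lexicographically.

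The \textit{leading form} $\lead\varphi$ of a nonzero $\varphi\in\R[[u]][t]$ is the sum of its terms of least size, where $t$ is treated as a coefficient. Leading forms are multiplicative. If $V$ is a finite dimensional space of series, then filtering $V$ by size shows that its leading forms span a space of dimension $\dim V$.

\begin{definition}
If $x_i^a(u_i')^\gamma$ is the factor of a monomial $\mu$ that involves $u_i$, put
\[
l_i(\mu)=\lceil a/2\rceil+|\gamma|,\qquad l(\mu)=l_1(\mu)+\dots+l_g(\mu).
\]
A polynomial in $u$ and $t$ satisfies \textit{condition} $(C_i)$ if the coefficient of each monomial $\mu$ in $u$ is divisible by $(t-\lambda_i)^{l_i(\mu)}$.
\end{definition}

Let $\mathcal P_j(u_i)$ be the span of all products of $j$ factors taken from $1$, the coordinates of $u_i$, and $|u_i|^2$. This space is invariant under translations of $u_i$.

\begin{lemma}\label{sphere}
The leading form of a nonzero element of $\mathcal P_j(u_i)$ involves only monomials $\mu$ with $l_i(\mu)\le j$.
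\end{lemma}

\begin{proof}
By the relation $x_i^2=|u_i|^2-|u_i'|^2$, the space is spanned by the products $|u_i|^{2a}x_i^\epsilon(u_i')^\gamma$ with $\epsilon\in\{0,1\}$ and $a+\epsilon+|\gamma|\le j$. Their leading forms are the monomials $x_i^{2a+\epsilon}(u_i')^\gamma$. These are distinct, so they cannot cancel.
\end{proof}

Let $A_k$ be the space of polynomials in $u$ and $t$, of degree at most $k$ in $t$, that satisfy $(C_1),\dots,(C_g)$. Since the $\lambda_i$ are distinct, it has the basis
\begin{equation}\label{basis}
t^a\mu\prod_i(t-\lambda_i)^{l_i(\mu)},\qquad a+l(\mu)\le k.
\end{equation}
Each of these is a product of $k$ basis elements of $A_1$. The sum of $T^{l(\mu)}$ over the monomials in $u_i$ is $(1+T)/(1-T)^{m_i}$. Hence $h_g(k)=\dim A_k$ is given by
\begin{equation}\label{series}
\sum_k h_g(k)T^k=\frac{(1+T)^g}{(1-T)^{n+1}}.
\end{equation}
In particular, $h_g(1)=n+g+1$ and $h_g(k)=2^gk^n/n!+O(k^{n-1})$.

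The gap in the degree comes from twisting one of the conditions.

\begin{lemma}\label{twist}
Let $g\ge3$ and $c\neq0$. Let $A_k'$ be the space of polynomials in $u$ and $t$, of degree at most $k$ in $t$, that satisfy $(C_i)$ for $i\ne2$, and that satisfy $(C_2)$ after the substitution $x_3\mapsto x_3+cx_1x_2$. Then
\[
\dim A_k'\le\frac89\,2^g\,\frac{k^n}{n!}+O(k^{n-1}).
\]
\end{lemma}

\begin{proof}
After rescaling $x_3$ we have $c=1$. Let $B_k\subset A_k'$ consist of the polynomials in $x_1,x_2,x_3,t$ alone. If $\mu$ is a monomial in the other variables, then its coefficient in an element of $A_k'$ is $\prod_i(t-\lambda_i)^{l_i(\mu)}$ times an element of $B_{k-l(\mu)}$. The sum of $T^{l(\mu)}$ over these monomials is $(1+T)^{g-3}/(1-T)^{n-4}$. It is therefore enough to prove
\begin{equation}\label{three}
\dim B_k\le\frac{64}9\,\frac{k^4}{4!}+O(k^3).
\end{equation}

Put $w=x_1x_2$, $z=x_3$ and $\tilde z=z-w$. The conditions defining $B_k$ respect the grading in which $x_1,x_2,x_3$ have bidegrees $(1,0),(0,1),(1,1)$. Each graded piece consists of elements $x_e^r\chi(w,z,t)$, where $e\in\{1,2\}$ and $r\ge0$ are fixed, and $\chi$ is homogeneous of a fixed degree $b$ in $w,z$. Set $r_e=r$ and $r_{3-e}=0$. The conditions on $\chi$ are these:
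\begin{enumerate}
\item[(i)] the coefficient of $w^jz^{b-j}$ is divisible by $(t-\lambda_1)^{\lceil(r_1+j)/2\rceil}$;
\item[(ii)] when $\chi$ is written in terms of $w$ and $\tilde z$, the coefficient of $w^j\tilde z^{b-j}$ is divisible by $(t-\lambda_2)^{\lceil(r_2+j)/2\rceil}$;
\item[(iii)] the coefficient of $w^{b-j}z^j$ is divisible by $(t-\lambda_3)^{\lceil j/2\rceil}$.
\end{enumerate}
We claim that if $\chi\neq0$ has degree $k'$ in $t$, then
\begin{equation}\label{slope}
4k'\ge2r+3b.
\end{equation}

The binary forms
\[
Q_1=\tau^2-\upsilon^2,\qquad Q_2=2\tau\upsilon,\qquad Q_3=\tau^2+\upsilon^2
\]
are pairwise coprime, and $Q_1^2+Q_2^2=Q_3^2$. Any two triples of distinct points of a projective line are projectively equivalent. So the span of the $Q_i^2$ has a basis $G_0,G_1$ such that $G_1-\lambda_iG_0$ is a nonzero multiple of $Q_i^2$ for $i=1,2,3$. For constants $a_1,a_2$, substitute
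\[
t=\frac{G_1}{G_0},\qquad w=\frac{a_1\tau-a_2\upsilon}{Q_1Q_2},\qquad z=\frac{a_1\tau+a_2\upsilon}{Q_2Q_3}.
\]
A direct calculation gives $\tilde z=(a_2\tau-a_1\upsilon)/(Q_1Q_3)$. The function
\[
\Theta=Q_e^{-r}\,G_0^{k'}\,\chi(w,z,t)
\]
is rational and homogeneous of degree $4k'-2r-3b$ in $(\tau,\upsilon)$. Its denominator divides a power of $Q_1Q_2Q_3$.

Each factor $t-\lambda_i$ contributes $Q_i^2$ to the numerator. Since $z$ has no pole along $Q_1=0$, condition (i) shows that $\Theta$ has none there. In the same way, $\tilde z$ and (ii) exclude a pole along $Q_2=0$, and $w$ and (iii) exclude one along $Q_3=0$. Thus $\Theta$ is a polynomial. The function $t$ is not constant, and for generic $(\tau,\upsilon)$ the map $(a_1,a_2)\mapsto(w,z)$ is onto. Hence $\Theta\neq0$ for some $a_1,a_2$. Its degree is then nonnegative, which is \eqref{slope}.

Now filter the graded piece by the degree in $t$. Each step has dimension at most $b+1$. By \eqref{slope}, the piece has dimension at most $(b+1)(k+1-r/2-3b/4)_+$. Summing over $e$, $r$ and $b$ gives
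\[
\dim B_k\le2\int_0^\infty\!\!\int_0^\infty b\Bigl(k-\frac r2-\frac{3b}4\Bigr)_+dr\,db+O(k^3).
\]
The first term equals $2\cdot2\cdot(4/3)^2\,k^4/4!$, and \eqref{three} follows.
\end{proof}

\section{Curvature spheres and jets}\label{sec:jets}

Let $f:M^{n-1}\to\R^n$ be a connected Dupin hypersurface. Passing to a double cover if necessary, we fix a unit normal field $\xi$, with $d\xi=-\kappa_i\,df$ on $E_i$. On $\R^{n+3}$, with coordinates $(y_0,y,\rho,y_\infty)$ and $y\in\R^n$, consider Lie's quadratic form
\[
q=|y|^2-\rho^2-y_0y_\infty
\]
and its bilinear form $\langle\ ,\ \rangle$. Put
\[
P=(1,f,0,|f|^2),\qquad \Pi=(0,\xi,1,2f\cdot\xi),\qquad \sigma=tP+\Pi.
\]
The vector $\sigma(p,t)$ represents the oriented tangent sphere of curvature $t$ at $p$. The vectors $P(p)$ and $\Pi(p)$ span an isotropic plane, and
\begin{equation}\label{gram}
\langle P(p),P(p')\rangle=-\tfrac12|f(p)-f(p')|^2.
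\end{equation}
Along $E_i$ we have $d\Pi=-\kappa_i\,dP$. Therefore the curvature sphere $K_i=\kappa_iP+\Pi$ is constant on each leaf of $E_i$, and
\begin{equation}\label{cone}
\sigma=(t-\kappa_i)P+K_i.
\end{equation}

For the rest of this section we work near a point $p_0\in\mathcal G$. Here $g$ denotes the number of distinct principal curvatures at $p_0$, the $m_i$ are their multiplicities, and $\lambda_i=\kappa_i(p_0)$.

\begin{definition}
Let $\varphi(p,t)$ be smooth in $p$ and polynomial of degree at most $k$ in $t$. For each $i$, write $\varphi=\sum_{j=0}^k(t-\kappa_i)^j\varphi_{ij}$. We call $\varphi$ \textit{leafwise polynomial of degree $k$} if, for all $i$ and $j$, the restriction of $\varphi_{ij}$ to each leaf of $E_i$ is a homogeneous polynomial of degree $j$ in $P$. The polynomial may depend on the leaf. The space of Taylor series at $p_0$ of these functions is denoted by $\mathcal A_k$.
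\end{definition}

We have $\mathcal A_k\mathcal A_l\subset\mathcal A_{k+l}$. By \eqref{cone}, $F(\sigma)$ is leafwise polynomial of degree $k$ for every form $F$ of degree $k$ on $\R^{n+3}$.

Choose orthonormal linear coordinates $u_i$ on each $E_i(p_0)$. An \textit{$i$-chart} is a chart $u$ centered at $p_0$ that induces these coordinates on $T_{p_0}M$ and has the following two properties. First, the leaves of $E_i$ are the slices on which all $u_j$, $j\ne i$, are constant. Second, there is a smooth function $D$ with $D(p_0)=1$ such that on each slice the components of $DP$ belong to $\mathcal P_1(u_i)$.

\begin{lemma}\label{chart}
For each $i$ there is an $i$-chart. In any $i$-chart, and for any weight system, the leading form of a nonzero element of $\mathcal A_k$ satisfies $(C_i)$.
\end{lemma}

\begin{proof}
The leaves of $E_i$ are open parts of spheres or planes \cite[pp.~140--147]{CR}. Let $\eta$ be their mean curvature normal in $\R^n$, a smooth field. Take a submanifold through $p_0$ orthogonal there to $E_i$ and of complementary dimension, with coordinates $(u_j)_{j\neq i}$. At its points $p$, identify $df(E_i(p))$ with $\R^{m_i}$ by a smooth orthonormal frame. The leaf through $p$ has the stereographic parametrization (compare \cite[Section 2.1]{W})
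\[
f=f(p)+\frac{u_i+\frac12|u_i|^2\eta(p)}{D},\qquad D=1+\tfrac14|\eta(p)|^2|u_i|^2.
\]
Since $|f-f(p)|^2=|u_i|^2/D$, this defines an $i$-chart.

In any $i$-chart we have $\varphi=\sum_j(t-\kappa_i)^jD^{-j}\psi_j$, where $\psi_j=D^j\varphi_{ij}$ lies in $\mathcal P_j(u_i)$ and has coefficients that are smooth in the other variables. Let $\nu$ be the least size occurring in the Taylor series of the $\psi_j$, and let $\psi_j^\nu$ be the part of $\psi_j$ of size $\nu$. The functions $\kappa_i-\lambda_i$ and $D-1$ vanish at $p_0$, so
\[
\lead\varphi=\sum_j(t-\lambda_i)^j\psi_j^\nu.
\]
In $\psi_j^\nu$, the coefficient of a monomial in the other variables is zero or is the leading form of an element of $\mathcal P_j(u_i)$. By Lemma~\ref{sphere}, a monomial $\mu$ can occur in $\psi_j^\nu$ only if $j\ge l_i(\mu)$. This is $(C_i)$.
\end{proof}

\begin{proposition}\label{count}
{\rm (a)} $\dim\mathcal A_k\le h_g(k)$.\\
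{\rm (b)} If, for some $i\neq j$, the bracket of a section of $E_i$ and a section of $E_j$ does not lie in $E_i+E_j$ at $p_0$, then
\[
\dim\mathcal A_k\le\frac89\,2^g\,\frac{k^n}{n!}+O(k^{n-1}).
\]
\end{proposition}

\begin{proof}
(a) Give all variables weight $1$. The $i$-charts agree to first order, so they give the same leading forms. By Lemma~\ref{chart}, these forms lie in $A_k$.

(b) Number the principal spaces so that the $E_3$-component of $[Y_1,Y_2]$ at $p_0$ is nonzero for some sections $Y_1$ of $E_1$ and $Y_2$ of $E_2$. This component depends only on $Y_1(p_0)$ and $Y_2(p_0)$. Choose the $x_1$- and $x_2$-axes along these two vectors, and the $x_3$-axis along the component. Give weight $1$ to $x_1$ and $x_2$, weight $2$ to the variables in $u_3$, and weight $3/2$ to all others.

Choose an $i$-chart $u^{(i)}$ for each $i$. A monomial of degree at least two has weight at least $2$, with equality only for $x_1^2$, $x_1x_2$ and $x_2^2$. Hence, up to terms of higher weight than the coordinate concerned, two of the charts differ only in $u_3$, and there by a quadratic form in $x_1,x_2$. In particular,
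\[
u_3^{(1)}=u_3^{(2)}+a_{11}x_1^2+a_{12}x_1x_2+a_{22}x_2^2+\cdots,\qquad a_{jl}\in\R^{m_3}.
\]
Take $Y_1=\partial/\partial x_1^{(1)}$ and $Y_2=\partial/\partial x_2^{(2)}$. Then $Y_1u_3^{(1)}=0$, so $[Y_1,Y_2]u_3^{(1)}=a_{12}$ at $p_0$. Thus $a_{12}=(c,0,\dots,0)$ with $c\ne0$.

An $i$-chart remains an $i$-chart if we add to $u_3$ a quadratic form in those of $x_1,x_2$ that do not belong to $u_i$. For $i\neq3$ this only relabels the slices, and for $i=3$ it translates each slice. We can therefore remove $a_{22}$ by changing the first chart and $a_{11}$ by changing the second. We can then make the remaining charts agree with the first up to terms of higher weight.

Now an element of $\mathcal A_k$ has the same leading form in all charts except the second. Its leading form in the second is obtained by the substitution $x_3\mapsto x_3+cx_1x_2$, since this substitution preserves sizes. By Lemma~\ref{chart}, the leading forms in the first chart lie in $A_k'$, and Lemma~\ref{twist} applies.
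\end{proof}

\section{The gap in the degree}\label{sec:gap}

From now on $g$ is again the maximum number of distinct principal curvatures on $M$. We first pass from Taylor series to a global equation. The idea of continuing an equation of maximal degree across $M\setminus\mathcal G$ by a constant rank argument is Wiesendorf's \cite[Section 3]{W}. We include the version that we need.

\begin{proposition}\label{global}
There is a form $F$, of degree $d\le2^{g-1}$, with the following property. For every $p\in M$, a form $G$ lies in $(q,F)$ if and only if $G(\sigma)$ has zero Taylor series at $p$. Moreover, $M$ has an analytic structure for which $f$ is analytic, and $f(M)$ lies in an irreducible algebraic hypersurface of degree at most $2d$.
\end{proposition}

\begin{proof}
Let $R=\R[y_0,y,\rho,y_\infty]/(q)$. The forms $G$ for which $G(\sigma)$ has zero Taylor series at $p$ generate a homogeneous prime ideal $I_p\subset R$, because $\R[[u]][t]$ is a domain. The number $\dim(R/I_p)_k$ is the supremum of the ranks of matrices of jets, so it is lower semicontinuous in $p$. By Proposition~\ref{count}(a) it is at most $h_g(k)$ on the dense set $\mathcal G$, and hence everywhere.

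The map $(p,r)\mapsto f(p)+r\xi(p)$ is a local diffeomorphism at $r=0$, so $y_0$ and the coordinates of $y$ are algebraically independent modulo $I_p$. It follows that $R/I_p$ has dimension $n+1$ and that $I_p$ has height one. By (F1), $I_p$ is generated by an irreducible form $F_p$, of some degree $d(p)$. Then
\begin{equation}\label{hilbert}
\dim(R/I_p)_k=2d(p)\,k^n/n!+O(k^{n-1}),
\end{equation}
and so $2d(p)\le2^g$.

Let $d$ be the largest value of $d(p)$, and let $\Omega$ be the set where it is attained. The condition $(I_p)_{d-1}=0$ is open, so $\Omega$ is open. Near a point of $\Omega$, the line $(I_p)_d$ is the kernel of a smooth finite matrix of jets. Hence $F_p$ can be chosen smoothly in $p$. In local coordinates, all the derivatives $\partial^\alpha(F_p(\sigma))$ vanish at $p$. Differentiating these identities with respect to $p$ shows that the derivatives of $p\mapsto F_p$ lie in $I_p$. The line $(I_p)_d$ is therefore locally constant.

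Thus a single irreducible $F$ satisfies $F(\sigma)=0$ on a component of $\Omega$. At a boundary point $p$ of this component we have $F\in I_p$ by continuity, so $I_p=(F)$ and $p\in\Omega$. The component is closed, and hence it is all of $M$.

The coefficient of $t^d$ in $F(\sigma)$ is $F(P)$, so $F(1,y,0,|y|^2)$ vanishes on $f(M)$. This polynomial in $y$ is not zero. Otherwise $\rho$ would divide $F$ in $R$ and would generate $I_p$, whereas $\rho(\sigma)=1$. By (F2), $f$ maps small open sets onto analytic hypersurfaces. Since $M$ is connected, one irreducible factor of the polynomial vanishes on all of $f(M)$.
\end{proof}

\begin{definition}
Let $X\subset\C\PP^{n+2}$ be the Zariski closure of the set of points $[\sigma(p,t)]$. It is irreducible of dimension $n$, with ideal $(q,F)$. Its degree $\delta=2d$ is the \textit{Lie degree} of $f$.
\end{definition}

\begin{theorem}\label{gap}
Let $f:M\to\R^n$ be a connected Dupin hypersurface with at most $g$ distinct principal curvatures at each point. If $f$ is not holonomic, then $\delta\le\frac89 2^g$. In particular, $f(M)$ lies in an irreducible algebraic hypersurface of degree at most $\frac89 2^g$.
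\end{theorem}

\begin{proof}
Some $p_0\in\mathcal G$ satisfies the hypothesis of Proposition~\ref{count}(b). The space $(R/I_{p_0})_k$ embeds in $\mathcal A_k$, and \eqref{hilbert} gives the result.
\end{proof}

\section{Holonomic Dupin hypersurfaces}\label{sec:hol}

If $g=1$, then $f(M)$ is part of a sphere or a plane. We therefore assume that $g\ge2$. Choose a point $p_0$ with $g$ distinct principal curvatures. It lies in $\mathcal G$, and we denote its multiplicities by $m_1,\dots,m_g$. Put
\[
S=S^{m_1}\times\dots\times S^{m_g},
\]
where $S^{m_i}\subset\R^{m_i+1}$ is the unit sphere. We write vectors in $\R^{m_i+2}$ as $v_i=(v_{i0},v_i')\in\R\times\R^{m_i+1}$.

\begin{theorem}\label{model}
Let $f:M\to\R^n$ be a connected holonomic Dupin hypersurface with $g\ge2$.\\
{\rm (a)} A neighborhood of $p_0$ can be identified with an open subset of $S$, so that the factors are the curvature surfaces and $f$, $\xi$ and the $\kappa_i$ are rational functions on $S$.\\
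{\rm (b)} There are a subspace $W\subset\bigoplus_i\R^{m_i+2}$ of dimension $n+g+1$ and a linear map $\pi:W\to\R^{n+3}$ with the following properties. The $g$ equations $v_{i0}^2=v_i'\cdot v_i'$ define an irreducible variety $Z\subset\PP(W\otimes\C)$ of dimension $n$ and degree $2^g$, and $X$ is the closure of $\pi(Z)$.\\
{\rm (c)} If $\delta>2^{g-1}$, then $\pi$ is birational on $Z$. We have $\delta=2^g$ if and only if $\pi$ is birational on $Z$ and has no base point there.
\end{theorem}

\begin{proof}
Take analytic principal coordinates on a small product neighborhood $U=U_1\times\dots\times U_g$ of $p_0$. Let $s_i:U_i\to S^{m_i}$ be a M\"obius identification of the leaf of $E_i$ through $p_0$ with an open part of the unit sphere. We regard $s_i$ as a function on $U$.

We first show that there is a positive function $H_i$ on $U$ such that
\begin{equation}\label{mobius}
|f(p)-f(p')|^2=H_i(p)H_i(p')\,|s_i(p)-s_i(p')|^2
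\end{equation}
whenever $p$ and $p'$ lie on the same leaf of $E_i$. On the leaf through $p_0$ this is the usual formula for a M\"obius map. For $j\ne i$, equations \eqref{gram} and \eqref{cone} give
\[
\langle K_j(p),K_j(p')\rangle=-\tfrac12(\kappa_j-\kappa_i)(p)\,(\kappa_j-\kappa_i)(p')\,|f(p)-f(p')|^2.
\]
The left side does not depend on the common $U_j$-coordinate of $p$ and $p'$. Changing one coordinate at a time, we obtain \eqref{mobius} on every leaf, and we see that
\begin{equation}\label{constant}
(\kappa_j-\kappa_i)H_i\ \text{ is constant on the leaves of }E_j.
\end{equation}
Letting $p'\to p$ gives $|df|=H_i|ds_i|$ on $E_i$. So $H_i$ is uniquely determined and analytic.

Next we show that the components of
\[
v_i=(t-\kappa_i)H_i\,(1,s_i)
\]
are leafwise polynomial of degree one. On a leaf of $E_i$, each function $H_i|s_i-s_i(p')|^2$ is linear in $P$, by \eqref{gram} and \eqref{mobius}. As $p'$ varies, these functions span the components of $H_i(1,s_i)$, as required. The components of $P$ span a space of dimension at most $m_i+2$ on the leaf, so we also find that $P/H_i$ is affine in $s_i$.

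On a leaf of $E_j$ with $j\ne i$, the function $s_i$ is constant. By \eqref{constant}, we need only show that $H_i$ is linear in $P$ there. Let $\partial$ be a coordinate vector field of $U_i$. Then $\partial K_j=(\partial\kappa_j)P+(\kappa_j-\kappa_i)\partial P$ is orthogonal to $P$, so
\[
\langle P,\partial^2K_j\rangle=-\langle\partial P,\partial K_j\rangle=-H_i\cdot(\kappa_j-\kappa_i)H_i|\partial s_i|^2.
\]
Both $\partial^2K_j$ and the nonzero factor $(\kappa_j-\kappa_i)H_i|\partial s_i|^2$ are constant on the leaves of $E_j$. Hence $H_i$ is linear in $P$ on these leaves.

Let $L$ be the span of the components of $v=(v_1,\dots,v_g)$. These functions are analytic, so we may regard $L$ as a subspace of $\mathcal A_1$. Put $s_i^0=s_i(p_0)$, and give all variables weight $1$. For $e$ tangent to $S^{m_i}$ at $s_i^0$, the space $L$ contains
\begin{equation}\label{generators}
v_{i0},\qquad v_{i0}\,(s_i\cdot e),\qquad v_{i0}\,|s_i-s_i^0|^2.
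\end{equation}
Up to nonzero constants, their leading forms are $t-\lambda_i$ times $1$, an arbitrary linear form in $u_i$, and $x_i^2$, respectively. Since $g\ge2$, the polynomials $1$ and $t$ are leading forms of combinations of $v_{10}$ and $v_{20}$. Thus every basis element \eqref{basis} of $A_k$ is the leading form of a product of $k$ elements of $L$. By Proposition~\ref{count}(a), these products span $\mathcal A_k$, and $\dim\mathcal A_k=h_g(k)$.

Let $W$ be the span of the values of $v$. Then $W^*=L=\mathcal A_1$ has dimension $n+g+1$. The components of $\sigma$ lie in $\mathcal A_1$, so $\sigma=\pi(v)$ for a linear map $\pi$.

For $s\in S$, put $\ell(s)=W\cap\bigoplus_i\R(1,s_i)$. The codimension of $W$ is $g-2$, so $\dim\ell(s)\ge2$. The functions of the second and third kind in \eqref{generators} give $n-1+g$ independent linear forms on $W$ that vanish on $\ell(s^0)$. Hence $\dim\ell(s)=2$ for all $s$ near $s^0$, real or complex. On these planes, $v$ is the unique vector with $y_0(\pi v)=t$ and $\rho(\pi v)=1$. By Cramer's rule, $v$ is rational in $s$. So are $H_i$, $\kappa_i$, $P$ and $\Pi$, and this proves (a).

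Let $Z$ be the Zariski closure of the set of points $[v(p,t)]$. It is irreducible, with Hilbert function $h_g$. It therefore has dimension $n$ and degree $2^g$, and $\pi(Z)$ is dense in $X$. Near a point $[v(p_0,t)]$ with $t\neq\lambda_1,\dots,\lambda_g$, the intersection of the $g$ quadrics is a union of lines $\PP(\ell(s))$ with $s$ complex and near $s^0$. So the intersection has dimension $n$ there, and $Z$ is one of its irreducible components. By B\'ezout's inequality \cite[Example 12.3.1]{Fu}, the degrees of all the components add up to at most $2^g$. Thus $Z$ is the only component, which proves (b). Statement (c) follows from (F3).
\end{proof}

\begin{example}
The degree $2^g$ occurs for all multiplicities $m_1,\dots,m_g$. Start with a sphere of radius $r_1$ about the origin in $\R^{m_1+1}$. At the $j$-th step, add $m_j$ dimensions to the ambient space and take a tube of small radius $r_j$. By Pinkall \cite{P1,P2}, the final hypersurface is Dupin, with at most $g$ distinct principal curvatures and with the given multiplicities on a dense open set. The first coordinate axis meets it orthogonally at the $2^g$ points $\pm r_1\pm\dots\pm r_g$. Every nearby line also meets it at least $2^g$ times, so no nonzero polynomial of degree less than $2^g$ vanishes on it.
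\end{example}

\section{Compact Dupin and Taut Submanifolds}\label{sec:taut}

\begin{lemma}\label{normals}
If $M\subset\R^n$ is a compact, connected, embedded Dupin hypersurface, then each Morse function $L_c$ has at most $\delta$ critical points.
\end{lemma}

\begin{proof}
The critical points $p_a$ vary smoothly with $c$. Write $c=p_a+r_a\xi(p_a)$. The gradient of $r_a$ with respect to $c$ is $\xi(p_a)$. So if $r_a=r_b$ on an open set, then $p_a=p_b$. After moving $c$ slightly, we may assume that the $r_a$ are distinct. Since $F\notin(q)$, we may also assume that
\[
r\mapsto F(1,c,r,|c|^2-r^2)
\]
is not the zero polynomial. Its degree is at most $2d=\delta$. Its value at $r_a$ is $F(P(p_a)+r_a\Pi(p_a))=0$.
\end{proof}

In general the rational parametrization in Theorem~\ref{model} could have base points or collapse leaves. Neither causes difficulty on a compact hypersurface.

\begin{proposition}\label{cover}
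Let $M\subset\R^n$ be a compact, connected, embedded, holonomic Dupin hypersurface with $g\ge2$. Then the rational map $f$ of Theorem~\ref{model}{\rm(a)} extends to a smooth covering map $\Psi:S\to M$. If $\delta>2^{g-1}$, then $\Psi$ is a diffeomorphism.
\end{proposition}

\begin{proof}
By an \textit{$i$-sphere} we mean a subset of $S$ on which all coordinates except $s_i$ are fixed. The identities found on $U$ in the preceding section persist as identities of rational functions. So the following hold on almost every $i$-sphere:
\begin{enumerate}
\item[(i)] $P/H_i$ is affine in $s_i$, and \eqref{mobius} holds. Thus $f$ is a M\"obius map onto a round sphere or an extended plane, with conformal factor $|H_i|$.
\item[(ii)] $\kappa_i$ is constant. For $j\ne i$, the function $H_j$ is linear in $P$, and $\kappa_j-\kappa_i$ is a nonzero constant divided by $H_j$.
\end{enumerate}

Call $s\in S$ \textit{good} if the rational functions are defined at $s$, the point $f(s)$ lies in $M$, the vector $\xi(s)$ is the chosen normal of $M$ there, and each $\kappa_j(s)$ is a principal curvature there. Suppose that an $i$-sphere satisfies (i) and (ii) and contains a set of good points of positive measure. Since $M$ is compact and analytic, the image of the $i$-sphere is then a round sphere contained in $M$, and almost all its points are good. We call such an $i$-sphere good. Start from $U_1\times\dots\times U_g$ and enlarge one factor at a time. Fubini's theorem shows that almost all points of $S$, and almost all $i$-spheres, are good.

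We now bound the functions $H_j$. The coefficients of the characteristic polynomial of the shape operator are analytic on $M$. They extend holomorphically to a neighborhood $\mathcal N$ of $M$ in $\C^n$. Let $\gamma(\theta)$ be a circle in $M$, parametrized by angle. Its radius is bounded, so there is an $\epsilon>0$, depending only on $M$ and $\mathcal N$, such that $\gamma(\theta)\in\mathcal N$ for $|\operatorname{Im}\theta|\le\epsilon$.

Take for $\gamma$ a great circle in the image of a good $i$-sphere, and let $j\ne i$. The function $H_j$ has no zero on this sphere, because $\kappa_j$ is bounded. By (ii), it has the form $a+b\cos(\theta-\theta_0)$ along $\gamma$. On the strip $|\operatorname{Im}\theta|\le\epsilon$, the meromorphic function $\kappa_j$ is a root of a monic polynomial with holomorphic coefficients. It therefore has no pole, and $H_j$ has no zero on the strip. This means that $|a|>|b|\cosh\epsilon$. Any two points of a sphere lie on a great circle, so the ratio of two values of $|H_j|$ on a good $i$-sphere is at most
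\[
C=\frac{\cosh\epsilon+1}{\cosh\epsilon-1}.
\]
By Fubini's theorem, there is a good $j$-sphere that can be reached from almost every $s$ through $g-1$ good spheres, one for each $i\ne j$. On that $j$-sphere, $|H_j|$ is bounded away from $0$ and $\infty$, by (i). Hence the same is true almost everywhere on $S$.

It follows that the restrictions of $f$ to almost all $i$-spheres lie in a compact family of M\"obius embeddings. If $\Delta_i$ is the Laplacian of the $i$-th factor, then the distribution $\Delta_i^kf$ is a bounded function for every $k$. The operator $\sum_i\Delta_i^k$ is elliptic, so $f$ agrees almost everywhere with a smooth map $\Psi:S\to M$. The identity
\[
|d\Psi|^2=\sum_iH_i^2|ds_i|^2
\]
holds almost everywhere. By the lower bounds on the $|H_i|$ and continuity, $\Psi$ is an immersion. It is therefore a covering map.

Suppose that $\delta>2^{g-1}$ and that $\Psi$ has more than one sheet. On some open subset of $U$ there is then a local diffeomorphism $s\mapsto s'\ne s$ with $\Psi(s')=\Psi(s)$. For almost every $s$ both points are good, so $\pi v(s',t)=\pi v(s,t)$ for all $t$. These values are Zariski dense in $X$, and $\pi$ is birational by Theorem~\ref{model}(c). Hence $v(s',t)=v(s,t)$ for some $s$ and some $t$ different from all $\kappa_i(s)$. This gives $s'=s$, a contradiction.
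\end{proof}

In higher codimension we use Pinkall's definition of a Dupin submanifold \cite{P2}. We need only two of his results, also recalled in \cite{CCJ}: taut submanifolds are Dupin, and a tube of small radius over a compact Dupin submanifold is a Dupin hypersurface.

\begin{theorem}\label{taut}
Let $M\subset\R^n$ be a compact, connected, embedded Dupin submanifold of positive dimension, for instance a taut submanifold. Let $g$ be the largest number of distinct eigenvalues of a shape operator of $M$, and let $\F$ be any field. Then exactly one of the following holds.\\
{\rm (a)} $\beta(M,\F)\le\frac89 2^g$.\\
{\rm (b)} $M$ is diffeomorphic to a product of $g$ spheres, and $\beta(M,\F)=2^g$.
\end{theorem}

\begin{proof}
Assume that (a) fails. Suppose first that $M$ is a hypersurface. If $g=1$, it is a round sphere. If $g\ge2$, the Morse inequalities and Lemma~\ref{normals} give $\delta>\frac89 2^g$. Then $M$ is holonomic by Theorem~\ref{gap}, and Proposition~\ref{cover} gives (b).

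Now let $M$ have codimension $m_0+1\ge2$, and let $M_\epsilon$ be a small tube over it, with outward normal $\xi$. Its principal curvatures are $-1/\epsilon$, along the fibers, and the numbers $\kappa/(1-\epsilon\kappa)$, where $\kappa$ is an eigenvalue of the corresponding shape operator of $M$. Their largest number is $g+1$.

For generic $c$, the function $L_c$ is Morse on both $M$ and $M_\epsilon$, and it has twice as many critical points on $M_\epsilon$ as on $M$. So the Lie degree of $M_\epsilon$ is at least $2\beta(M,\F)>\frac89 2^{g+1}$. As before, we obtain a diffeomorphism
\[
\Psi:S^{m_0}\times S^{m_1}\times\dots\times S^{m_g}\to M_\epsilon,
\]
in which the first factor belongs to the principal curvature $-1/\epsilon$. Its composition with the projection to $M$ is the rational map $f-\epsilon\xi$. This map is independent of the first factor on an open set, and hence everywhere. It descends to a surjective submersion $S^{m_1}\times\dots\times S^{m_g}\to M$ with connected fibers. The dimensions are equal, so this is a diffeomorphism.
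\end{proof}

\begin{corollary}\label{torus}
A compact taut submanifold $M$ of dimension $m\ge1$ either is diffeomorphic to the torus $T^m$ or satisfies $\beta(M,\F)\le\frac89 2^m$ for every field $\F$.
\end{corollary}

\begin{proof}
We have $g\le m$, and $\beta(M,\F)\le2^g$ by Theorem~\ref{taut}. If $\beta(M,\F)>\frac89 2^m$, then $g=m$ and $M$ is a product of $m$ circles.
\end{proof}

\begin{example}\label{veronese}
The Veronese surface is taut \cite{Ban}. So is its product $M$ with $m-2$ circles, because a distance function on a product is a sum of distance functions on the factors. Here $\beta(M,\Z_2)=\frac34 2^m$.

A small tube over $M$ has at most $m+1$ distinct principal curvatures, and its Lie degree is at least $\frac34 2^{m+1}$. By Proposition~\ref{global}, the number $m+1$ is attained. The tube is not holonomic, since otherwise Proposition~\ref{cover} and the end of the proof of Theorem~\ref{taut} would make $M$ a product of spheres. Thus $\frac89$ cannot be replaced by a number smaller than $\frac34$ in Theorem~\ref{gap}, Theorem~\ref{taut} or Corollary~\ref{torus}.
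\end{example}

Since $\delta$ is even, Theorem~\ref{gap} gives the exact bound $6$ when $g=3$. For larger $g$ we have not been able to close the interval between the two constants.

\begin{question}
Does every non-holonomic Dupin hypersurface satisfy $\delta\le\frac34 2^g$?
\end{question}

\end{document}
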